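# UNIFORMLY MOST ETHICAL RANDOMIZED-ADAPTIVE DESIGNS

Claude

*Autonomous unpublished manuscript*

**Abstract.** An efficient response-adaptive design has the smallest variability for a given target allocation, but efficiency does not say which target to use. We optimize the target and the design together, over all sequential designs for $K$ treatments. Suppose that the allocation covariance may be at most $\lambda^2$ times that of complete randomization, and that each treatment must receive a minimum share. For every one-parameter exponential family, one explicit target bounds the expected share of the $j$ best treatments, for all $j$, all parameter values and all sample sizes. An efficient randomized-adaptive design attains these bounds asymptotically and simultaneously. We also solve the minimax problem in which each treatment count has standard deviation at most $S$. For sub-Gaussian responses the optimal regret is $(c_K+o(1))n^{3/2}/S$, with $c_K$ given explicitly for every $K$.

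*Key words and phrases.* Response-adaptive designs, optimal allocation, information inequality, variability, clinical trial, multi-armed bandit.

## 1. Introduction

A response-adaptive trial should give more patients the better treatments, retain power, and produce group sizes that can be anticipated. The usual approach treats these aims in two steps. A target allocation is first derived as if the parameters were known [Rosenberger et al. (2001), Tymofyeyev, Rosenberger and Hu (2007)]. A procedure is then chosen to follow that target with little variability, since variability costs power [Hu and Rosenberger (2003)].

The second step is well understood. Hu, Rosenberger and Zhang (2006) found the Cramér–Rao bound on the allocation variance. Hu, Zhang and He (2009) attained it for two treatments with the efficient randomized-adaptive design (ERADE). The extension to $K$ treatments is due to Alkhnefr, Hu and Zhai (2025), Yagouti, Degenne and Kaufmann (2026) and Zhang (2026).

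The bound depends on the target, however, so the two steps interact. Baldi Antognini and Giovagnoli (2010) studied targets that are admissible for ethics and inference, and Biswas and Bhattacharya (2016) derived targets that take the efficiency of the procedure into account. We ask the unrestricted question: *among all designs whose variability is acceptable, which one treats the patients best?*

One would expect the answer to depend on the unknown parameters, or on a prior for them. Our main result is that it does not. When variability is measured against complete randomization, a uniformly most ethical design exists asymptotically for any number of treatments. Apart from a floor that protects power, it allocates in proportion to $\exp\{\lambda\phi(\theta_k)\}$, where $\phi$ is the variance-stabilizing transformation. The bound on competing designs holds at every sample size, and needs no convergence or asymptotic normality.

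Our second result concerns a bound $S$ on the standard deviation of each count. Chen and Lu (2026) showed that sublinear worst-case regret must be at least of order $n^{3/2}/S$, and attained this order up to logarithmic factors. Wang, Ye and Zhong (2026) gave a finite-sample lower bound with a constant free of $K$, and showed that the trade-off has no polynomial dependence on $K$. We determine the trade-off exactly to first order, for every $K$. This requires a new target, which is constructed in Section 3.

Several ideas are borrowed. Integrating the information inequality goes back to Hodges and Lehmann (1951), and the lower bound of Chen and Lu (2026) also rests on relating variability to the slope of the mean allocation. Link-function targets were proposed by Bandyopadhyay and Biswas (2001). Exponential weights are optimal in order under other smoothness constraints [McSherry and Talwar (2007), Epasto et al. (2020)]. Our analysis of the ERADE is a moment version of the last-exit argument of Hu, Zhang and He (2009).

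Section 2 gives the uniformly most ethical design and Section 3 the minimax result. Section 4 illustrates the theory with the UK ECMO trial, and Section 5 discusses its limits. All proofs are in the Appendix.

## 2. Uniformly most ethical designs

*General framework.* There are $K\ge2$ treatments and $n$ patients. The responses come from one regular minimal exponential family, and we identify a response with its natural sufficient statistic $\xi\in\mathbb R^d$. On treatment $k$ it has mean $\theta_k$ and covariance $V(\theta_k)$. Each $\theta_k$ lies in a compact convex subset $\mathcal I$ of the open mean space, and $\mathcal I$ has nonempty interior. Write $\Theta=(\theta_1,\dots,\theta_K)$.

A *design* is any rule, randomized or not, that assigns each patient using the earlier assignments and responses. Let $X_{m,k}$ indicate that patient $m$ receives treatment $k$, and let $\xi_{m,k}$ be the response. Let $\mathbf N_n=(N_{n,1},\dots,N_{n,K})$ be the final counts and put
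$$g(\Theta)=\mathsf E_\Theta\mathbf N_n/n .$$

For a probability vector $q$, let $\Gamma(q)=\operatorname{diag}(q)-qq'$. Complete randomization with probabilities $q$ has allocation covariance $n\Gamma(q)$. For $\lambda>0$ and $0\le\varepsilon<1/K$, let $\mathcal D_n(\lambda,\varepsilon)$ be the class of all designs such that
$$\operatorname{Var}_\Theta(\mathbf N_n)\le\lambda^2n\,\Gamma(g(\Theta))\quad\text{and}\quad\min_kg_k(\Theta)\ge\varepsilon\qquad\text{for all }\Theta\in\mathcal I^K. \tag{2.1}$$
The first inequality is in the positive semidefinite order. Thus $\lambda=1$ asks that the design be no more variable than nonadaptive randomization with the same proportions. The second inequality protects power by reserving a share for each treatment.

A design that always favors label 1 does well when that label happens to be best. To remove this effect, let $\bar g_k(\Theta)$ be the expected share of the treatment with parameter $\theta_k$, averaged over the $K!$ ways of labeling the treatments. For a design that treats the labels symmetrically, $\bar g=g$.

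Let $\delta(\theta,\theta')$ be the Fisher–Rao distance in $\mathcal I$. It is the infimum of $\int(\dot\gamma'V(\gamma)^{-1}\dot\gamma)^{1/2}$ over piecewise smooth curves $\gamma$ in $\mathcal I$ from $\theta$ to $\theta'$. When $d=1$,
$$\delta(\theta,\theta')=|\phi(\theta)-\phi(\theta')|,\qquad\text{where }\phi'=V^{-1/2},$$
and we take larger means to be better.

For $x\in\mathbb R^K$ define
$$\pi_k(x)=\max\{\varepsilon,\;c(x)e^{x_k}\},$$
where $c(x)$ makes the sum equal to one. For $d=1$ the optimal target is
$$\rho^*(\Theta)=\pi\bigl(\lambda\phi(\theta_1),\dots,\lambda\phi(\theta_K)\bigr). \tag{2.2}$$

**THEOREM 2.1.** *For every $n$, every design in $\mathcal D_n(\lambda,\varepsilon)$ and every $\Theta\in\mathcal I^K$,*
$$\bar g_k(\Theta)\le e^{\lambda\delta(\theta_k,\theta_l)}\,\bar g_l(\Theta)\qquad\text{for all }k,l. \tag{2.3}$$
*If $d=1$ and $\theta_1\ge\dots\ge\theta_K$, then*
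$$\sum_{k\le j}\bar g_k(\Theta)\le\sum_{k\le j}\rho_k^*(\Theta),\qquad j=1,\dots,K. \tag{2.4}$$

Summation by parts in (2.4) gives $\sum_k\bar g_kh(\theta_k)\le\sum_k\rho^*_kh(\theta_k)$ for every increasing $h$. So $\rho^*$ bounds the expected number of successes, the number of patients on the best treatment, and every other criterion of this form.

*The design.* Call $f:\mathbb R^d\to\mathbb R$ a *score* if it has bounded continuous first and second derivatives and $\nabla f'\,V\,\nabla f\le1$ on $\mathcal I$. For $d=1$ we use a score equal to $\phi$ on $\mathcal I$.

Fix $0<\eta<1$ and let $\mathbf u=(1/K,\dots,1/K)$. Let $Z$ have i.i.d. coordinates with a smooth density supported in $[-1,1]$. Put
$$r(x)=(1-\eta)\,\mathsf E\,\pi(x+\eta Z)+\eta\mathbf u,\qquad\rho(\Theta)=r\bigl(\lambda f(\theta_1),\dots,\lambda f(\theta_K)\bigr). \tag{2.5}$$

We follow this target with a $K$-treatment ERADE. For a fixed $\theta_0\in\mathcal I$, let
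$$\hat\theta_{m,k}=\frac{\theta_0+\sum_{i\le m}X_{i,k}\xi_{i,k}}{N_{m,k}+1},\qquad\hat\rho_m=\rho(\hat\Theta_m),\qquad U_m=\{k:N_{m,k}\le m\hat\rho_{m,k}\}.$$
Patient $m+1$ receives treatment $k$ with probability
$$p_{m+1,k}=\alpha\hat\rho_{m,k}+(1-\alpha)\frac{\hat\rho_{m,k}\,I\{k\in U_m\}}{\sum_{j\in U_m}\hat\rho_{m,j}},\qquad0<\alpha<1. \tag{2.6}$$
For $K=2$ this is the rule of Hu, Zhang and He (2009). The design is symmetric and fully randomized, and it does not use $n$.

**THEOREM 2.2.** *Fix a score $f$ and $\varepsilon,\alpha,\eta$. There is an $n_0$, not depending on $\lambda$, such that for all $n\ge n_0(\lambda+\lambda^{-1})^2$ the design (2.5)–(2.6) belongs to $\mathcal D_n(\lambda,\varepsilon)$ and*
$$\sup_{\Theta\in\mathcal I^K}\bigl\|g(\Theta)-\pi(\lambda f(\theta_1),\dots,\lambda f(\theta_K))\bigr\|_1\le4\eta .$$

The design therefore meets the constraints (2.1) exactly. Letting $\eta$ decrease slowly with $n$ and applying Theorem 2.1 gives the main conclusion.

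**COROLLARY 2.1.** *Let $d=1$ and $\lambda_n+\lambda_n^{-1}=o(\sqrt n)$. There are ERADEs in $\mathcal D_n(\lambda_n,\varepsilon)$, with mean allocations $g^*$, such that*
$$\sum_{k\le j}g^*_k(\Theta)\ge\sum_{k\le j}\bar g_k(\Theta)-o(1)$$
*uniformly over all designs in $\mathcal D_n(\lambda_n,\varepsilon)$, all $\theta_1\ge\dots\ge\theta_K$ in $\mathcal I$ and all $j$.*

The permitted standard deviations are of order $\lambda_n\sqrt n$. The corollary thus covers every level strictly between bounded fluctuations and fluctuations of order $n$.

**EXAMPLE 1** (*Binary response*). Here $\phi(P)=2\arcsin\sqrt P$. For two treatments, $\rho_1^*$ is
$$\bigl[1+\exp\{-2\lambda(\arcsin\sqrt{P_1}-\arcsin\sqrt{P_2})\}\bigr]^{-1},$$
truncated to $[\varepsilon,1-\varepsilon]$. The floor says that the arcsine test has asymptotic efficiency at least $4\varepsilon(1-\varepsilon)$ relative to equal allocation.

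**EXAMPLE 2** (*Other responses*). Take $\varepsilon=0$ and write $\mu_k$ for the means. Then $\rho^*_k$ is proportional to $\exp(\lambda\mu_k/\tau)$ for normal responses with known variance $\tau^2$. It is proportional to $\exp(2\lambda\sqrt{\mu_k})$ for Poisson responses, and to $\mu_k^\lambda$ for exponential responses. In the last case $\lambda=1$ is Neyman allocation. That allocation is therefore the most ethical one available at the variability of complete randomization.

For general $d$ the theorems identify every attainable allocation.

**COROLLARY 2.2.** *Fix $\lambda$, $\varepsilon$ and $\Theta$. A probability vector $q$ is the limit of $\bar g(\Theta)$ along some sequence of designs in $\mathcal D_n(\lambda,\varepsilon)$, $n\to\infty$, if and only if $q_k\ge\varepsilon$ and $q_k\le e^{\lambda\delta(\theta_k,\theta_l)}q_l$ for all $k,l$.*

**REMARK 2.1.** The restriction to $d=1$ in Corollary 2.1 is necessary. Let $d\ge2$, fix $\lambda$, and rank treatments by the first coordinate of $\theta$. Take interior points $\theta\ne\theta'$ with equal first coordinates. Set $\theta_2=\dots=\theta_K=\theta'$ and let $\theta_1$ vary near $\theta$. By Corollary 2.2, the optimal limiting share of treatment 1 jumps across $1/K$ when the ranking changes. By (A.2) below, all the functions $\bar g$ have a common Lipschitz constant. Hence no sequence of designs is optimal everywhere.

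## 3. The exact trade-off between regret and variability

We now replace (2.1) by the absolute requirement
$$\operatorname{Var}(N_{n,k})\le S^2\quad\text{for every }k\text{ and all response distributions in the model}. \tag{3.1}$$
Let $\omega=\arcsin K^{-1/2}$ and
$$c_K=\max_{0\le t\le\pi-2\omega}t\cos^2(\omega+t/2).$$
Numerically, $c_2\approx0.131$, $c_3\approx0.227$, $c_4\approx0.291$ and $c_{10}\approx0.464$. The limit as $K\to\infty$ is about $0.824$.

**THEOREM 3.1.** *In the framework of Section 2 with $d=1$, let a design satisfy (3.1) with $S=\sigma\sqrt n$. If $\theta_1\ge\theta_2=\dots=\theta_K$ and $\Delta=\phi(\theta_1)-\phi(\theta_2)$, then*
$$\bar g_1(\Theta)\le\sin^2\bigl(\min\{\omega+\sigma\Delta/2,\;\pi/2\}\bigr). \tag{3.2}$$
*For fixed $\sigma>0$, a sequence of ERADEs satisfying (3.1) attains this bound in the limit, uniformly over all such $\Theta$.*

For $K=2$ every configuration has this form after relabeling. A uniformly most ethical design therefore exists under (3.1) too. It gives the better treatment the share $\{1+\sin(\min(\sigma\Delta,\pi/2))\}/2$.

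For the minimax problem we use the model of Chen and Lu (2026). The response distributions are arbitrary, subject to having means $\mu_k$ in a fixed nondegenerate compact interval and satisfying $\mathsf Ee^{t(\xi-\mu_k)}\le e^{t^2/2}$ for all $t$. The regret is
$$\sum_k\bigl(\max_j\mu_j-\mu_k\bigr)\mathsf EN_{n,k}.$$
Let $\mathcal R_n(S)$ be the infimum of the worst-case regret over all designs satisfying (3.1).

**THEOREM 3.2.** *Fix $K\ge2$. If $S_n/\sqrt n\to\infty$ and $S_n\le n/\sqrt{\log n}$, then*
$$\mathcal R_n(S_n)=(c_K+o(1))\,\frac{n^{3/2}}{S_n}.$$

The lower bound follows from (3.2). For the upper bound we need a target that equals the right side of (3.2) when one treatment stands out. At every other configuration it must respect the variance constraint and have regret no greater than the minimax value.

The following randomly perturbed leader, in the spirit of Hannan (1957), has these properties. Draw $T_1,\dots,T_K$ independently from the law
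$$\mathsf P(T>t)=\frac K{K-1}\cos^2(\omega+t/2),\qquad0\le t\le\pi-2\omega .$$
Choose an index $J$ uniformly and independently, and *replace $T_J$ by zero*. Define
$$\psi_k(x)=\mathsf P\{x_k-T_k>x_j-T_j\text{ for all }j\ne k\}. \tag{3.3}$$
The optimal designs follow a smoothed version of $\psi(\sigma\mu_1,\dots,\sigma\mu_K)$, with $\sigma$ slightly below $S_n/\sqrt n$.

## 4. The UK ECMO trial

Hu, Zhang and He (2009) examined this trial using $n=185$, $P_1=65/93$ and $P_2=38/92$. They applied the ERADE with the urn target $Q_2/(Q_1+Q_2)$, where $Q_k=1-P_k$. The limiting variance of that design is $(P_1+P_2)/(Q_1+Q_2)$ times the variance of complete randomization with the same proportions. Suppose that the success probabilities were known beforehand only to lie in $[0.2,0.8]$. Table 1 compares the designs.

TABLE 1. *Large-sample values for the UK ECMO trial, computed from the formulas. Variance ratios are relative to complete randomization, and efficiency is $4\rho_1\rho_2$.*

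| Target | ECMO share | Expected deaths | Variance ratio at the trial values | Largest variance ratio | Efficiency |
|---|---|---|---|---|---|
| Equal | 0.500 | 82.1 | 0 | 0 | 1.00 |
| $\rho^*$, $\lambda=1$, $\varepsilon=0$ | 0.642 | 74.6 | 1 | 1 | 0.92 |
| Urn | 0.661 | 73.6 | 1.25 | 4 | 0.90 |
| $\rho^*$, $\lambda=2$, $\varepsilon=0$ | 0.763 | 68.2 | 4 | 4 | 0.72 |

With the worst-case variability of the urn target, $\rho^*$ prevents about five more deaths, at some cost in efficiency. Alternatively, $\rho^*$ with $\lambda^2=1.31$ matches the urn allocation at the trial values and lowers the largest variance ratio from 4 to 1.31. By Theorem 2.1, the two death counts shown for $\rho^*$ are lower bounds at $n=185$ itself, for every symmetric design in the corresponding class.

## 5. Concluding remarks

For one-parameter responses, a limit on variability and a minimum share determine the best target, with no need for a prior or a choice among monotone ethical criteria. The limit $\lambda^2$ and the floor $\varepsilon$ can both be stated in a protocol.

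The bounds (2.3), (2.4) and (3.2) hold at every sample size, whereas their attainment is asymptotic and for fixed $K$. We have not tried to make $n_0$ small. Theorem 3.2 does not cover $S_n$ of order $n$, where the allocation need not concentrate. Covariate models in which patient groups share parameters also remain to be studied.

## APPENDIX: PROOFS

Write $Q_{m,j}=\sum_{i\le m}X_{i,j}(\xi_{i,j}-\theta_j)$ and $V_j=V(\theta_j)$. The $Q_{m,j}$ are mutually orthogonal martingales, and $\operatorname{Var}(Q_{n,j})=ng_jV_j$. We often use two facts: $q\mapsto a'\Gamma(q)a$ is concave, and $(y,q)\mapsto y^2/q$ is jointly convex, with $0/0=0$.

**LEMMA A.1.** *For any design, $g$ is smooth and each $\bar g_k$ is positive. For $a\in\mathbb R^K$ and a direction $v=(v_1,\dots,v_K)$ in the parameter space, the directional derivative satisfies*
$$(D_v\,a'g)^2\le n^{-1}\operatorname{Var}(a'\mathbf N_n)\sum_jg_j\,v_j'V_j^{-1}v_j. \tag{A.1}$$
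*Under (2.1),*
$$(D_v\,a'\bar g)^2\le\lambda^2\,a'\Gamma(\bar g)a\,\sum_j\bar g_j\,v_j'V_j^{-1}v_j. \tag{A.2}$$
*Under (3.1), the same holds for coordinate vectors $a$, with $S^2/n$ in place of $\lambda^2a'\Gamma(\bar g)a$.*

PROOF. The assignment probabilities do not involve $\Theta$. The likelihood therefore has exponential form, and the derivative of its logarithm in direction $v$ is $W=\sum_jv_j'V_j^{-1}Q_{n,j}$. The counts are bounded, so we may differentiate under the expectation to get $nD_va'g=\operatorname{Cov}(a'\mathbf N_n,W)$. The Cauchy–Schwarz inequality gives (A.1).

Now average over labelings, and apply the Cauchy–Schwarz inequality and the concavity of $a'\Gamma(\cdot)a$. This gives the statements for $\bar g$.

The laws of the trial under different $\Theta$ are mutually absolutely continuous. Some label thus has positive expected share at every $\Theta$, and so $\bar g_k>0$. □

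**PROOF OF THEOREM 2.1.** Let $\gamma:[0,L]\to\mathcal I$ be a piecewise smooth curve from $\theta_l$ to $\theta_k$ with unit Fisher–Rao speed. Give treatments $k$ and $l$ the parameters $\gamma(s)$ and $\gamma(t)$, and keep the others fixed. Put
$$h(s,t)=\log(\bar g_k/\bar g_l),\qquad w(s,t)=\bar g_k/(\bar g_k+\bar g_l).$$
By symmetry, $h(s,s)=0$.

Starting from $(L,0)$, follow a solution of $\dot s=-(1-w)$, $\dot t=w$. One exists because $w$ is continuous. It stays in $[0,L]^2$ and reaches the diagonal at time $L$.

At each point of this path apply (A.2) with $a=e_k/\bar g_k-e_l/\bar g_l$, where $e_k,e_l$ are coordinate vectors. We have
$$a'\Gamma(\bar g)a=\frac1{\bar g_k}+\frac1{\bar g_l},\qquad\bar g_k(1-w)^2+\bar g_lw^2=\Bigl(\frac1{\bar g_k}+\frac1{\bar g_l}\Bigr)^{-1}.$$
Hence $|\dot h|\le\lambda$, except at the finitely many times when $s$ or $t$ passes a corner of $\gamma$. It follows that $h(L,0)\le\lambda L$. Taking the infimum over curves proves (2.3).

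Suppose (2.4) fails for some $j$. Then there are $k\le j<l$ with $\bar g_k>\rho_k^*$ and $\bar g_l<\rho_l^*$. Since $\bar g_l\ge\varepsilon$, the share $\rho^*_l$ is above the floor. Therefore
$$\bar g_k>\rho^*_k\ge e^{\lambda\delta(\theta_k,\theta_l)}\rho^*_l>e^{\lambda\delta(\theta_k,\theta_l)}\bar g_l,$$
which contradicts (2.3). □

**LEMMA A.2.** *Let $\rho$ be a twice continuously differentiable target on $\mathbb R^{dK}$. Suppose that $\rho_k\ge b>0$, $\|\nabla\rho\|\le\Lambda$ and $\|\nabla^2\rho\|\le\Lambda^2$, where $\Lambda\ge1$. Under (2.6),*
$$\mathbf N_n=n\rho+L_n+R_n,\qquad L_n=\sum_j\rho_j^{-1}\,\frac{\partial\rho}{\partial\theta_j}\,Q_{n,j},\qquad\|R_n\|_{L^2}\le C\Lambda^2 .$$
*Here $\rho$ and its derivatives are evaluated at $\Theta$, and $C$ does not depend on $n$, $\Lambda$ or $\Theta\in\mathcal I^K$.*

PROOF. We may assume that $n/\Lambda^2$ exceeds a large constant. Otherwise the claim follows from $|\mathbf N_n-n\rho|\le2n$ and $\|L_n\|_{L^2}\le C\Lambda\sqrt n$.

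Let $M_{m,k}=\sum_{i\le m}(X_{i,k}-p_{i,k})$. The increments of $M$ and $Q$ have uniformly bounded moments of each order. The inequalities of Burkholder and Doob give, for $p\ge2$ and $1\le i\le n$,
$$\Bigl\|\max_{j\le i}\bigl(|M_n-M_{n-j}|+|Q_n-Q_{n-j}|\bigr)\Bigr\|_{L^p}\le C_p\sqrt i. \tag{A.3}$$

Fix a small constant $\gamma\le\alpha b/2$ and let $E^*=\max_{\gamma n\le m\le n}|\hat\Theta_m-\Theta|$. By Azuma's inequality, $\max_m|M_m|\le\gamma^2n$ outside an event of probability $Ce^{-cn}$. Since $N_{m,k}\ge\alpha bm+M_{m,k}$, this and (A.3) give $\|E^*\|_{L^p}\le C_pn^{-1/2}$. So the event
$$G=\{\Lambda E^*\le\gamma,\ \max_m|M_m|\le\gamma^2n\}$$
satisfies $\mathsf P(G^c)\le C(\Lambda^2/n)^4$.

Fix a treatment and omit its index from $N$, $M$ and $\hat\rho$. Put $D_m=N_m-m\hat\rho_m$. Suppose $D_n>0$, and let $\ell$ be the last $m\in\{0,\dots,n-1\}$ with $D_m\le0$. For $\ell<m<n$ we have $p_{m+1}=\alpha\hat\rho_m$. Hence
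$$D_n\le1+\alpha\sum_{m=\ell}^{n-1}\hat\rho_m-(n-\ell)\hat\rho_n+\ell(\hat\rho_\ell-\hat\rho_n)+M_n-M_\ell. \tag{A.4}$$
On $G$ we have $|\hat\rho_m-\rho|\le\gamma$ for $m\ge\gamma n$. If $\ell\le n/2$, the right side of (A.4) is then at most $1-(1-\alpha)bn/2+6\gamma n$. This is negative for small $\gamma$ and large $n$, so $\ell>n/2$ on $G$.

For each treatment $j$,
$$(N_{n,j}+1)(\hat\theta_{n,j}-\hat\theta_{\ell,j})=Q_{n,j}-Q_{\ell,j}-(N_{n,j}-N_{\ell,j})(\hat\theta_{\ell,j}-\theta_j).$$
On $G$ we have $N_{n,j}\ge\alpha bn/2$. Thus
$$\ell|\hat\rho_\ell-\hat\rho_n|\le C_1\Lambda|Q_n-Q_\ell|+C_1\gamma(n-\ell),$$
with $C_1$ independent of $\gamma$. Put $c_0=(1-\alpha)b/2$. For small $\gamma$, (A.4) now gives, on $G$,
$$D_n\le1+\max_{1\le j\le n}(W_j-c_0j),\qquad W_j=|M_n-M_{n-j}|+C_1\Lambda|Q_n-Q_{n-j}|.$$

Split the maximum into the blocks $2^i\le j<2^{i+1}$. Using (A.3) with $p=4$ and $p=10$,
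$$\mathsf E\max_j\bigl\{(W_j-c_0j)^+\bigr\}^4\le C\sum_{i\ge0}\min\{\Lambda^44^i,\;\Lambda^{10}2^{-i}\}\le C\Lambda^8.$$
The event $G^c$ contributes at most $n^4\mathsf P(G^c)\le C\Lambda^8$ to $\mathsf E(D_n^+)^4$. The values of $D_n$ for the $K$ treatments sum to zero. We conclude that
$$\|\mathbf N_n-n\hat\rho_n\|_{L^4}\le C\Lambda^2,\qquad\text{and so}\qquad\|\mathbf N_n-n\rho\|_{L^4}\le C\Lambda\sqrt n.$$

By Taylor's theorem, $n\hat\rho_n-n\rho-n\nabla\rho\,(\hat\Theta_n-\Theta)$ has $L^2$ norm at most $C\Lambda^2$. Also,
$$n\rho_j(\hat\theta_{n,j}-\theta_j)-Q_{n,j}=\theta_0-\theta_j+(n\rho_j-N_{n,j}-1)(\hat\theta_{n,j}-\theta_j)$$
has $L^2$ norm at most $C\Lambda$. These bounds together prove the lemma. □

**PROOF OF THEOREM 2.2.** The map $\pi$ is continuous and piecewise smooth. Consider a region in which $A$ is the set of coordinates above the floor. There
$$\partial_j(a'\pi)=\pi_j(a_j-\bar a)\,I\{j\in A\},$$
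where $\bar a$ is the $\pi$-weighted mean of $a$ over $A$. It follows that $\|\pi(x)-\pi(y)\|_1\le\|x-y\|_\infty$, and hence $\|r-\pi\|_1\le3\eta$. It also follows that, almost everywhere,
$$\sum_j\frac{(\partial_ja'\pi)^2}{\pi_j}=\sum_{j\in A}\pi_j(a_j-\bar a)^2\le a'\Gamma(\pi)a.$$
Convexity and concavity then give
$$\sum_j\frac{(\partial_ja'r)^2}{r_j}\le(1-\eta)\,\mathsf E\,a'\Gamma(\pi(x+\eta Z))a\le a'\Gamma(r)a-\eta\,a'\Gamma(\mathbf u)a. \tag{A.5}$$

Lemma A.2 applies with $b=\eta/K$ and $\Lambda=C(1+\lambda)$. It gives $g=\rho+O(\Lambda^2/n)$. Since $\rho_k\ge\varepsilon+\eta(1/K-\varepsilon)$, both the floor in (2.1) and the bound $4\eta$ hold when $n_0$ is large.

It suffices to check the covariance constraint for unit vectors $a$ with $\sum a_k=0$. For these, $a'\Gamma(\mathbf u)a=1/K$. Since $f$ is a score, (A.5) gives
$$\operatorname{Var}(a'L_n)\le n\lambda^2\sum_j\frac{(\partial_ja'r)^2}{r_j}\,\frac{g_j}{\rho_j}\le n\lambda^2\Bigl\{a'\Gamma(g)a-\frac\eta K+\frac{C\Lambda^2}n\Bigr\}.$$
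Including the remainder $R_n$, we obtain
$$\frac{\operatorname{Var}(a'\mathbf N_n)}{n\lambda^2}\le a'\Gamma(g)a-\frac\eta K+C\Bigl\{\frac{\Lambda^2}n+\frac{\Lambda^2}{\lambda\sqrt n}+\frac{\Lambda^4}{\lambda^2n}\Bigr\}.$$
The last term is below $\eta/K$ when $n\ge n_0(\lambda+\lambda^{-1})^2$ and $n_0$ is large. □

**PROOF OF COROLLARY 2.2.** Necessity follows from Theorem 2.1. For sufficiency, note that the conditions force every $q_k$ to be positive. Use the extension of McShane (1934),
$$f_0(\theta)=\min_k\{\lambda^{-1}\log q_k+\delta(\theta,\theta_k)\}.$$
It satisfies $\lambda f_0(\theta_k)=\log q_k$, so $\pi(\lambda f_0(\theta_1),\dots,\lambda f_0(\theta_K))=q$. It is 1-Lipschitz for $\delta$, so $\nabla f_0'V\nabla f_0\le1$ almost everywhere in $\mathcal I$.

Compose $f_0$ with a slight contraction toward an interior point of $\mathcal I$, and mollify. Then multiply by a constant slightly below one, and cut off smoothly outside a neighborhood of $\mathcal I$. Because $V$ is uniformly continuous and positive definite on $\mathcal I$, this yields scores converging to $f_0$ uniformly on $\mathcal I$. Theorem 2.2 and a diagonal argument finish the proof. □

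The next lemma is the main step for Section 3.

**LEMMA A.3.** *The map $\psi$ in (3.3) is Lipschitz and takes values in the probability simplex. It satisfies*
$$\sum_k\bigl(\max_jx_j-x_k\bigr)\psi_k(x)\le c_K\quad\text{for all }x, \tag{A.6}$$
$$\sum_j\frac{(\partial_j\psi_k)^2}{\psi_j}\le1\quad\text{for each }k\text{ and almost all }x. \tag{A.7}$$

PROOF. Put $Y_j=x_j-T_j$ and $\kappa=K/(K-1)=1/\cos^2\omega$. Each difference $Y_i-Y_j$, $i\ne j$, has a bounded density. So ties have probability zero and $\psi$ is Lipschitz. Let $U=\max_{j\ne1}Y_j$, attained at the index $I$.

For (A.6), let $x_1$ be the largest coordinate. If $J=1$, treatment 1 wins. If $J\ne1$, then given the other variables it loses with probability $\mathsf P(T>x_1-U)\le\mathsf P(T>x_1-x_I)$, and the loss is $x_1-x_I$. The expected loss is therefore at most $\kappa^{-1}\sup_tt\,\mathsf P(T>t)=c_K$.

For (A.7), take $k=1$ and let $x$ now be a generic point with distinct coordinates, in any order. Let $P_j(u)=\mathsf P(x_j-T\le u)$, with density $p_j$. Let $H=\{i:x_i>x_1\}$ and $l=K-1-|H|$. If $P_i(x_1)=0$ for some $i$, then $\psi_1(x)=0$ is a minimum and the gradient vanishes. So assume that all $P_i(x_1)$ are positive.

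For $i\in H$ and $x_1\le u<x_i$, put
$$h_i(u)=\frac{p_i(u)}{P_i(u)}=\tan\Bigl(\omega+\frac{x_i-u}2\Bigr),\qquad h_i=h_i(x_1),\qquad z_i=\frac1{P_i(x_1)}-1 .$$
Also put $w=K^{-1}\prod_{i\in H}P_i(x_1)$. Then
$$(K-1)h_i^2=1+Kz_i,\qquad Kw\prod_{i\in H}(1+z_i)=1. \tag{A.8}$$

*Step 1: the derivatives.* On $(-\infty,x_1)$ define $\nu_i(du)=\mathsf P(J\ne1,\,I=i,\,U\in du)$, and let $\nu=\sum_{i\ne1}\nu_i$. The event $\{J\ne1,\,U<x_1\}$ requires $J$ to be one of the $l$ lower treatments. So $\nu$ has total mass $lw$. Separating the cases $J=1$ and $J\ne1$ gives
$$\psi_1=w+\int(1-P_1)\,d\nu,\qquad-\partial_i\psi_1=\int p_1\,d\nu_i+wh_i\quad(i\ne1),$$
where $h_i=0$ for $i\notin H$. Translation invariance gives $\partial_1\psi_1=\int p_1\,d\nu+w\sum_Hh_i$.

On $(-\infty,x_1)$ we have $p_1^2=P_1(\kappa-P_1)$. Put $A=\int P_1\,d\nu$ and $B=\int(\kappa-P_1)\,d\nu$. Then
$$A+B=\kappa lw,\qquad\psi_1=B+\frac{w|H|}{K-1},\qquad\Bigl(\int p_1\,d\nu\Bigr)^2\le AB .$$
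The Cauchy–Schwarz inequality gives
$$\frac{(\partial_1\psi_1)^2}{\psi_1}\le A+w(K-1)\sum_Hh_i^2.$$

For $i\in H$, let $wG_i$ be the probability that $i$ wins and $Y_i>x_1$. For $i\ne1$ we have $\psi_i\ge\int P_1\,d\nu_i+wG_i$, and so
$$\frac{(\partial_i\psi_1)^2}{\psi_i}\le\int(\kappa-P_1)\,d\nu_i+\frac{wh_i^2}{G_i}.$$
The terms involving $G_i$ are omitted when $i\notin H$. Summing and using (A.8),
$$\sum_j\frac{(\partial_j\psi_1)^2}{\psi_j}\le w\Bigl\{\kappa l+\sum_H(1+Kz_i)+\frac1{K-1}\sum_H\frac{1+Kz_i}{G_i}\Bigr\}. \tag{A.9}$$

*Step 2: a lower bound on $G_i$.* Fix $i\in H$. For $u\ge x_1$, let
$$s(u)=\#\{j:x_j\le u\},\qquad R(u)=\prod_{j\in H\setminus\{i\}}\frac{P_j(u)}{P_j(x_1)}\ge1.$$
Separating the cases $J=i$ and $J\ne i$ gives
$$G_i=(1+z_i)\Bigl\{R(x_i)+\int_{x_1}^{x_i}s(u)\,p_i(u)R(u)\,du\Bigr\}.$$
In particular, $G_i\ge1+z_i$. Since $R\ge1$ and $R(x_i)\ge1+\log R(x_i)$,
$$G_i\ge(1+z_i)\Bigl\{1+\int_{x_1}^{x_i}\Bigl(s(u)p_i(u)+\sum_{j\ne i:\,x_j>u}h_j(u)\Bigr)du\Bigr\}.$$

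The inner sum has $K-1-s(u)$ terms, and we compare each with $p_i(u)$. If $x_j>x_i$, then $h_j(u)\ge h_i(u)\ge p_i(u)$. If $u<x_j<x_i$, then $h_j(u)\ge\tan\omega$ and $p_i(u)\le h_i$. Also $\int_{x_1}^{x_i}p_i=z_i/(1+z_i)$. Consequently
$$G_i\ge1+Kz_i-(1+z_i)E_i,\qquad E_i=(h_i-\tan\omega)\sum_{j:\,x_1<x_j<x_i}(x_j-x_1).$$

Now $(x_j-x_1)\tan\omega\le\int_{x_1}^{x_j}h_j(u)\,du=\log(1+z_j)\le z_j$. Since $\tan^2\omega=1/(K-1)$, (A.8) gives $h_i/\tan\omega=\sqrt{1+Kz_i}\le1+Kz_i/2$. Using $G_i\ge1+z_i$, we obtain
$$\frac{1+Kz_i}{G_i}\le1+E_i\le1+\frac K2\sum_{j:\,x_1<x_j<x_i}z_iz_j .$$

*Step 3: conclusion.* Insert this bound in (A.9). The constant terms sum to $\kappa(l+|H|)=K$. So the right side of (A.9) is at most
$$Kw\Bigl\{1+\sum_Hz_i+\sum_{i<j\text{ in }H}z_iz_j\Bigr\}\le Kw\prod_H(1+z_i)=1.\qquad\square$$

We next smooth $\psi$. For $0<\eta<1$ and i.i.d. standard Gumbel variables $Z_j$, put
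$$\tilde r_k(x)=\mathsf E\,\psi_k(x+\eta Z)=\mathsf E\,\frac{e^{(x_k-T_k)/\eta}}{\sum_je^{(x_j-T_j)/\eta}} .$$
The first expression shows that $\tilde r\to\psi$ uniformly as $\eta\to0$. By convexity, $\tilde r$ satisfies (A.7) everywhere. It satisfies (A.6) with $c_K+C_K\eta$ in place of $c_K$, where $C_K=2\mathsf E\max_j|Z_j|$.

The second expression gives, with $C$ depending on $\eta$,
$$|\partial_j\tilde r_k|\le C\tilde r_k,\qquad|\partial_i\partial_j\tilde r_k|\le C\min(\tilde r_i,\tilde r_j),\qquad\tilde r_k(x)\le Ce^{-(\max_jx_j-x_k)/\eta}. \tag{A.10}$$
The middle bound uses the symmetry of $\partial_i\partial_j\tilde r_k$ in its three indices. By taking limits, these properties persist for the finite coordinates when the others are set to $-\infty$.

**PROOF OF THEOREM 3.1.** Move $\phi(\theta_1)$ down at rate $1-\bar g_1$, and move all the other $\phi(\theta_j)$ up at rate $\bar g_1$. The parameters stay in $\mathcal I$ and coincide at time $\Delta$, when $\bar g_1=1/K$. By Lemma A.1,
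$$|\dot{\bar g}_1|\le\sigma\{\bar g_1(1-\bar g_1)\}^{1/2}$$
along the path. Thus $\arcsin\sqrt{\bar g_1}$ changes at rate at most $\sigma/2$, which proves (3.2).

If $x_1-t=x_2=\dots=x_K$ with $t\ge0$, then $\psi_1(x)=1-\kappa^{-1}\mathsf P(T>t)$. For $t=\sigma\Delta$ this is the right side of (3.2). Let $f$ be a score equal to $\phi$ on $\mathcal I$, and run (2.6) with the target
$$(1-\eta)\,\tilde r\bigl(\sigma f(\theta_1),\dots,\sigma f(\theta_K)\bigr)+\eta\mathbf u .$$
By Lemma A.2, the mean allocation converges uniformly to this target. By the same lemma and (A.7), $\operatorname{Var}(N_{n,k})\le(1-\eta+o(1))n\sigma^2$ uniformly in $\Theta$. Let $\eta$ decrease slowly to zero. □

**PROOF OF THEOREM 3.2.** *Lower bound.* Let $t^*$ attain the maximum defining $c_K$. Apply (3.2) to unit-variance normal responses, with $\sigma=S_n/\sqrt n$ and $\Delta=t^*/\sigma$. This gap fits in the parameter interval for large $n$. For some labeling the regret is at least
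$$n\Delta\cos^2(\omega+t^*/2)=c_Kn^{3/2}/S_n .$$

*The design.* Fix $\eta$ and now put
$$\sigma=(1-\eta)S_n/\sqrt n,\qquad m=n/\sigma^2,\qquad t_0=\lceil nm^{-0.6}\rceil,\qquad x_k=\sigma\mu_k .$$
For large $n$ we have $\log n\le m\le n$. The design has three stages. The first is successive elimination [Even-Dar, Mannor and Mansour (2006)] with an extra margin.

1. In each round $t=1,\dots,t_0$, give one patient each remaining treatment. Drop any treatment whose sample mean trails the highest remaining one by more than $2w_t+m^{0.1}/\sigma$, where $w_t=(8\log n/t)^{1/2}$. Let $A$ be the set of survivors. Let $\tilde x_k$ be $\sigma$ times the sample mean for $k\in A$, and $-\infty$ otherwise. Let $n'$ be the number of patients remaining, less $|A|t_0$. Thus $n'=n-O(t_0)$.

2. Give each $k\in A$ a further $n_k=t_0+\lfloor(1-m^{-0.1})n'\tilde r_k(\tilde x)\rfloor$ patients. Define $\hat x$ in the same way as $\tilde x$, using only these new responses.

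3. Round the numbers $n'\tilde r_k(\hat x)$, $k\in A$, up or down to integers with sum $n'$. Assign the remaining patients so that each $k\in A$ has a total of $2t_0$ plus its rounded number. If that is impossible, assign them to any survivor.

All estimates below are uniform over the model.

*Good events.* Let $\mathcal F$ be generated by $t_0$ potential first-stage responses on every treatment. Let $E_1$ be the event that, for every $t\le t_0$ and every treatment, the mean of the first $t$ of these responses is within $w_t$ of its expectation. Then $\mathsf P(E_1^c)\le2Kn^{-3}$.

Write $\Delta_k=\max_j\mu_j-\mu_k$. On $E_1$, every dropped treatment has $\sigma\Delta_k>m^{0.1}$, so a best treatment survives. A treatment surviving round $t$ has
$$\Delta_k\le4w_t+m^{0.1}/\sigma. \tag{A.11}$$
Since $\log n\le m$, it follows that $\sigma\Delta_k\le Cm^{0.3}$ for $k\in A$.

Let $E_2$ be the event that $|\tilde x_k-x_k|\le m^{-0.15}$ for all $k\in A$. Let $E_3$ be the same event for $\hat x$. Since $\sigma^2/t_0\le m^{-0.4}$, each fails with probability at most $2K\exp(-m^{0.1}/2)$.

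Let $x^A$ be $x$ with the coordinates outside $A$ set to $-\infty$. By (A.10), $\tilde r_k(\tilde x)$ on $E_2$ and $\tilde r_k(\hat x)$ on $E_3$ both equal $\{1+O(m^{-0.15})\}\tilde r_k(x^A)$. So for large $n$, stage 3 is feasible on $E_2\cap E_3$. Moreover, on $E_2$,
$$n_k\ge(1-o(1))\,n\,\tilde r_k(x^A),\qquad k\in A. \tag{A.12}$$

*Variance.* On $E_1$, removing the dropped treatments changes $\tilde r(x)$ by at most $C\exp(-m^{0.1}/\eta)$, by the last bound in (A.10). Also $t_0=o(n/\sqrt m)$. Put $y_j=\hat x_j-x_j$ for $j\in A$. On $E_1\cap E_2\cap E_3$, Taylor's theorem and (A.10) give
$$N_{n,k}-n\tilde r_k(x)=n\sum_{j\in A}\partial_j\tilde r_k(x^A)\,y_j+O\Bigl(n\sum_{j\in A}\tilde r_j(x^A)y_j^2\Bigr)+o\Bigl(\frac n{\sqrt m}\Bigr).$$

Given $\mathcal F$, the $y_j$ are independent and centered, with $\mathsf Ey_j^2\le\sigma^2/n_j$ and $\mathsf Ey_j^4\le C\sigma^4/n_j^2$. On $E_1\cap E_2$, (A.7) and (A.12) show that the linear term has conditional second moment at most $(1+o(1))n^2/m$. The quadratic term has conditional $L^2$ norm $O(n/m)$. The exceptional events have probability $o(1/m)$, and the counts are at most $n$. Hence, for large $n$,
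$$\operatorname{Var}(N_{n,k})\le\mathsf E\{N_{n,k}-n\tilde r_k(x)\}^2\le(1+o(1))\frac{n^2}m=(1+o(1))(1-\eta)^2S_n^2\le S_n^2 .$$

*Regret.* The event $E_1^c$ contributes $O(n^{-2})$, so we work on $E_1$.

In stage 1, a treatment with $\Delta_k\le2m^{0.1}/\sigma$ costs at most $2t_0m^{0.1}/\sigma$. By (A.11), any other treatment is used at most $1+C\log n/\Delta_k^2$ times, and costs $O(1+\sigma m^{-0.1}\log n)$. Since $\sigma\log n\le\sigma m=n/\sigma$, both costs are $o(n/\sigma)$.

Each later patient costs at most $Cm^{0.3}/\sigma$. So the event $E_2^c\cup E_3^c$ contributes $o(n/\sigma)$. The extra $t_0$ patients on each survivor and the rounding also contribute $o(n/\sigma)$.

On $E_2\cap E_3$, the remaining cost is at most
$$(1+o(1))\,n\sum_{k\in A}\Delta_k\tilde r_k(x^A)\le(c_K+C_K\eta+o(1))\,\frac n\sigma,$$
by (A.6) for $\tilde r$ and the survival of a best treatment. Since $n/\sigma=n^{3/2}/\{(1-\eta)S_n\}$, letting $\eta\to0$ completes the proof. □
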